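\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,lmodern}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theointro}{Theorem}
\newtheorem{propintro}[theointro]{Proposition}
\newtheorem{corointro}[theointro]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remintro}{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Of}{\mathscr O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\title{A Riemann existence theorem for Drinfeld's symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

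\begin{document}
\maketitle

\begin{abstract}
We prove that over each affinoid, every finite \'etale covering of Drinfeld's symmetric space of dimension $d$ over $\mathbb C_p$ is a union of components of an algebraic covering branched only along the braid arrangement. Wild ramification is allowed, so the result applies to all levels of the Drinfeld tower. More generally, the \'etale fundamental group of any connected rational domain in $M_{0,d+3}$ injects into the algebraic fundamental group of $M_{0,d+3}$. This gives a local $p$-adic Belyi theorem in every dimension. The proof combines a Runge theorem for configurations of points on the line with a construction of Hurwitz families from Lang torsors.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a finite extension $K$ of $\Q_p$ and put $C=\mathbb C_p$. This article is about the finite \'etale coverings of Drinfeld's symmetric space $\HH^d_C$, the complement in $\PP^d_C$ of all $K$-rational hyperplanes. We show that they all come from algebraic coverings of one fixed hyperplane complement.

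Our starting point is Junger's computation \cite{J1} of the invertible functions on the symmetric space (see also \cite{Gek}). Modulo constants they form the dual of an integral Steinberg representation, and each of them is a limit of products of ratios of $K$-rational linear forms. One of his motivations is that these functions describe the cyclic coverings of degree prime to $p$. Over an affinoid, such a covering is obtained by extracting a root of a finite product of linear forms. It is therefore the restriction of an algebraic covering branched along rational hyperplanes. This applies to the first level of Drinfeld's tower \cite{Dr}, whose equation is found in \cite{J2}. It does not apply to the higher levels, which are non-abelian and wildly ramified. The relation with hyperplane complements nevertheless holds for them too. Put
\[
M_d=\{z\in\A^d_C : z_i\ne0,1,\ z_i\neq z_j \text{ for } i\ne j\}=M_{0,d+3}.
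\]
The removed hyperplanes are rational, so $\HH^d_C\subset M_d^{\rm an}$.

\begin{theointro}\label{thA}
Let $\Sigma\to\HH^d_C$ be finite \'etale, for instance a level of the Drinfeld tower, and let $U\subset\HH^d_C$ be an affinoid open. There is a finite \'etale morphism of algebraic varieties $Y\to M_d$ such that $\Sigma|_U$ is isomorphic over $U$ to a union of connected components of $Y^{\rm an}|_U$.
\end{theointro}

We deduce this from a statement that does not mention the symmetric space.

\begin{theointro}[Theorem \ref{main}]\label{thB}
For every $d\geq1$ and every connected rational domain $U\subset M_d^{\rm an}$, the homomorphism $\pi_1(U)\to\pi_1(M_d)$ of profinite fundamental groups is injective.
\end{theointro}

The target is the profinite completion of the pure braid group on $d+2$ strands modulo its centre. It does not depend on $p$, and it is topologically finitely generated. The source is not finitely generated, even when $U$ is a small polydisc. Here are three consequences. The first is a local analogue of Belyi's theorem \cite{Bel} in any dimension. In the third we fix an isomorphism $C\simeq\mathbb C$.

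\begin{corointro}\label{cor}
\begin{enumerate}
\item Every smooth rigid space of pure dimension $d$ over $C$ has an admissible cover by affinoids that embed as open subspaces in finite \'etale coverings of the algebraic variety $M_{0,d+3}$.
\item The fundamental group of every connected affinoid $V$ over $C$ is a closed subgroup of $\pi_1(M_d)$ for some $d$. If $V'\subset V$ is a connected rational subdomain or a connected Zariski closed subspace, then $\pi_1(V')\to\pi_1(V)$ is injective.
\item Let $V$ be connected and finite \'etale over a rational domain of $M_d^{\rm an}$. For all $i\ge0$ and all $m\geq1$, divisible by $p$ or not,
\[
{\rm H}^i_{\text{\rm\'et}}(V,\Z/m)\simeq\varinjlim_{V\to Y}{\rm H}^i_{\rm sing}(Y(\mathbb C),\Z/m),
\]
where $Y$ runs over the connected finite \'etale coverings of $M_d$ equipped with an $M_d$-morphism from $V$.
\end{enumerate}
\end{corointro}

Let us place these statements among earlier results. L\"utkebohmert's Riemann existence theorem \cite{Lut} algebraizes coverings that are given on the whole analytification of a variety. Coverings of affinoid curves extend to branched coverings of projective curves by patching, as in the work of Garuti \cite{Gar} and Sa\"idi \cite{Sai}, with branch points that depend on the covering. The point here is that the branch locus is fixed in advance.

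For curves, the closest results are the resolution of nonsingularities of Tamagawa \cite{Tam}, Lepage \cite{Lep} and Mochizuki--Tsujimura \cite{MT}, and the recent preprint \cite{OA1}, which accompanies the proof of the $p$-adic section conjecture in \cite{OA2}. That preprint constructs \'etale coverings of a proper hyperbolic curve having one sheet isomorphic to the exterior of finitely many given small discs. The idea of a sheet on which a covering is close to the identity is also the basis of our \S\ref{secconst}, where we need it in genus zero and give a direct construction. The case $d=1$ of our theorems is close to this circle of results. Our contribution is the case $d\geq2$, where one can no longer patch along boundary annuli.

The proof has two independent parts. The first extends the approximation of invertible functions by products of linear forms.

\begin{propintro}[Proposition \ref{runge}]\label{prA}
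Let $U\subset M_d^{\rm an}$ be a rational domain. Every analytic map $U\to M_{0,n}$ is a uniform limit of maps $U\to Y\to M_{0,n}$, where $Y\to M_d$ is finite \'etale, $U\to Y$ is a section over $U$, and $Y\to M_{0,n}$ is algebraic.
\end{propintro}

To prove it, we view a point of $M_d$ as the configuration $(0,1,\infty,z_1,\dots,z_d)$. Pulling back by rational maps close to the identity lets us add a point whose cross-ratio with three given points is constant. Von Staudt's constructions then produce sums and products.

The second part says that maps to the spaces $M_{0,n}$ account for all coverings.

\begin{propintro}[Proposition \ref{perf}]\label{prB}
Let $B$ be a perfectoid $C$-algebra and let $V\to\Spec B$ be finite \'etale. There are a point $c\in M_{0,n}(B)$, for some $n$, and a finite \'etale surjection $H\to M_{0,n}$ such that $V$ splits over $c^*H$.
\end{propintro}

After tilting, $V$ embeds in a Lang torsor attached to a product of elementary matrices. By induction on the number of factors, we construct a smooth family of curves with a multisection dominating the non-zero part of this torsor. We then lift the family to characteristic zero, together with a function whose critical values can be computed. We use several times the device of adding a $p$-th power to a function, which goes back to Abhyankar \cite{Abh}; see \cite{Ked,Ach} for its use in higher dimension.

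\begin{remintro}
\begin{itemize}
\item One cannot take $U=\HH^d_C$ in Theorem \ref{thA}. By \cite{SS} the symmetric space has uncountably many cyclic coverings, whereas $M_d$ has countably many coverings.
\item The construction gives no bound on the degree of $Y$, and it is not equivariant for $\GL_{d+1}(K)$. It uses that $\overline\Q$ is dense in $C$.
\end{itemize}
\end{remintro}

\subsection*{Notation and conventions}

We write $k=\overline\F_p$ for the residue field of $C$ and normalize $|p|=1/p$. Reduced affinoid algebras and perfectoid algebras carry their spectral norm. A \emph{rational domain} is a rational subdomain of a closed polydisc in $\A^{d,\rm an}_C$.

A \emph{covering} is a finite \'etale morphism, not necessarily surjective. We identify the coverings of an affinoid $\Sp A$ with those of $\Spec A$, and $\pi_1$ is the profinite group that classifies them. A covering is \emph{split} if it is a disjoint union of open and closed subspaces of the base. We say that $T\to S$ \emph{splits} $V\to S$ if $V\times_ST\to T$ is split.

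\section{Reminders on coverings and Hurwitz spaces}

\subsection{The symmetric space and the braid arrangement}\label{secdr}

Let $\varpi$ be a uniformizer of $K$. The space $\HH^d_C$ is the admissible increasing union, over $n\ge0$, of the sets
\[
\{z\in\A^{d,\rm an}_C: |a_0+a_1z_1+\dots+a_dz_d|\geq|\varpi|^n\max(1,|z_1|,\dots,|z_d|)\text{ for all }a\},
\]
where $a$ runs over the vectors of norm one in $K^{d+1}$ \cite[\S1]{SS}. It suffices to take $a$ modulo $\varpi^{n+1}$, so these sets are rational domains contained in $M_d^{\rm an}$.

Let $U$ be an affinoid with a morphism to $M_d$. For a covering $Y\to M_d$ we write $Y_U$ for its pull-back. A covering of $U$ is \emph{algebraic} if it is isomorphic to an open and closed subspace of some $Y_U$.

\begin{lem}\label{galois}
A covering $V\to U$ is algebraic if and only if it is split by $Y_U$ for some surjective covering $Y\to M_d$. If $U$ is connected, then all its coverings are algebraic if and only if $\pi_1(U)\to\pi_1(M_d)$ is injective.
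\end{lem}

\begin{proof}
We may assume that $U$ and $V$ are connected. An open subgroup of the image of $\pi_1(U)$ is the intersection of this image with an open subgroup of $\pi_1(M_d)$. Hence both conditions on $V$ say that the kernel of $\pi_1(U)\to\pi_1(M_d)$ acts trivially on a fibre of $V$.
\end{proof}

\subsection{Approximation and tilting}

If $X$ is an affine variety over $C$ and $A$ is a Banach $C$-algebra, then $X(A)$ has a natural topology, and morphisms of varieties induce continuous maps.

\begin{lem}\label{newton}
Let $H\to X$ be a covering of affine varieties. The map $H(A)\to X(A)$ is a local homeomorphism. The isomorphism class of the covering $c^*H$ of $\Spec A$ is a locally constant function of $c\in X(A)$.
\end{lem}

\begin{proof}
An \'etale algebra has a presentation with as many equations as variables and with invertible Jacobian. The first assertion follows by Newton's method. For the second, apply the first to the covering $\mathrm{Isom}(\mathrm{pr}_1^*H,\mathrm{pr}_2^*H)$ of $X\times X$, near the identity of $c^*H$.
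\end{proof}

We also use the following two facts.
\begin{enumerate}
\item[(L)] Let $(A_i)$ be a filtered direct system of Banach $C$-algebras with power-multiplicative norms. Let $A$ be the separated completion of $\varinjlim A_i$ for the limit seminorm. The category of coverings of $\Spec A$ is the direct limit of the categories of coverings of the $\Spec A_i$. This is \cite[Lemma 7.5(i)]{Sch} applied to the unit balls.
\item[(T)] For a perfectoid $C$-algebra $B$, tilting is an equivalence between the coverings of $\Spec B$ and those of $\Spec B^\flat$, functorial in $B$ \cite[Theorem 7.9]{Sch}. Finite \'etale algebras over $B^\circ$ and $B^{\flat\circ}$ with the same reduction to $B^\circ/p=B^{\flat\circ}/p^\flat$ have corresponding generic fibres.
\end{enumerate}

\subsection{Hurwitz spaces}\label{sechur}

Let $S$ be a $C$-scheme. A \emph{configuration} over $S$ is a finite set $P$ of at least three pairwise disjoint sections of $\PP^1_S$. It defines an $S$-point $[P]$ of the affine variety $M_{0,P}$. Two sections given by functions $a,b$ are disjoint exactly when $a-b$ is invertible.

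A \emph{branched cover} of $(\PP^1_S,P)$ is a finite morphism $Z\to\PP^1_S$ with the following properties. The curve $Z$ is smooth and proper over $S$, with geometrically connected fibres. The morphism is \'etale outside $P$, and above $P$ it has the form $u\mapsto u^e$ \'etale locally, with $e\geq1$. The loci $u=0$ form a covering of $S$, the scheme of \emph{cusps}.

In characteristic zero, the branched covers of a given degree form a Deligne--Mumford stack which is proper and \'etale over $M_{0,P}$ (see \cite{Ful,RW}). We need two cases of this.
\begin{enumerate}
\item[(H1)] The branched covers of a given degree whose geometric fibres have no non-trivial automorphism over $\PP^1$ are represented by a covering of $M_{0,P}$.
\item[(H2)] The branched covers of genus zero and given degree, equipped with disjoint cusps labelled by a set $Q$ with $|Q|\geq3$, are represented by a covering $H$ of $M_{0,P}$. The source curve gives a morphism $H\to M_{0,Q}$. These are the Hurwitz correspondences of \cite{Koc,Ram}.
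\end{enumerate}

\section{Configurations and algebraic approximation}

\subsection{Statement of the main result}

\begin{theo}\label{main}
Let $U$ be a Zariski closed subspace of a rational domain contained in $M_d^{\rm an}$. Every covering of $U$ is algebraic.
\end{theo}

By \S\ref{secdr}, this implies Theorems \ref{thA} and \ref{thB}. The proof is completed in \S\ref{secend}.

In this section $U=\Sp A$ is a non-empty rational domain in $M_d^{\rm an}$, and configurations are taken over $A$. A point of $M_{0,P}(A)$ is \emph{algebraic} if it factors as
\[
\Spec A\longrightarrow Y\longrightarrow M_{0,P},
\]
where $Y$ is a covering of $M_d$ and the first arrow is an $M_d$-morphism. A configuration $P$ is \emph{approximable} if $[P]$ is a limit of algebraic points. This property is preserved by automorphisms of $\PP^1_A$, by passing to a subconfiguration, and by limits. The configuration
\[
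P_0=\{0,1,\infty,z_1,\dots,z_d\}
\]
is algebraic. Our goal is the following.

\begin{prop}\label{runge}
Every configuration over $A$ is approximable.
\end{prop}

New approximable configurations are produced by pull-back.

\begin{lem}\label{pull}
Let $\beta\in C(X)$ be non-constant, and let $P$ be an approximable configuration containing the critical values of $\beta$. Every configuration $Q$ with $\beta(Q)\subset P$ is approximable.
\end{lem}

\begin{proof}
The map $\beta$ is a branched cover of $(\PP^1_A,P)$. As $A$ is reduced, the elements of $Q$ are cusps. We obtain an $A$-point $h$ of the space $H$ of (H2). By Lemma \ref{newton}, algebraic points $c$ tending to $[P]$ lift to points $h_c$ tending to $h$. If $c$ factors through $Y$, then $h_c$ factors through $Y\times_{M_{0,P}}H$, which is again a covering of $M_d$. So the images of the $h_c$ in $M_{0,Q}(A)$ are algebraic, and they tend to $[Q]$.
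\end{proof}

We say that a sequence $\Phi_N\in C(X)$ \emph{tends to the identity near} $a\in A$ if, for some $r>0$, the elements $\Phi_N(a+T)$ lie in $A\langle T/r\rangle$ for large $N$ and converge to $a+T$. In that case $T\mapsto a+T-\Phi_N(a+T)$ is a contraction of the ball of radius $r$ in $A$ for large $N$. Its fixed point gives elements
\begin{equation}\label{lift}
a_N\in A\quad\text{with}\quad\Phi_N(a_N)=a\quad\text{and}\quad a_N\to a.
\end{equation}

\subsection{Multipliers of Belyi maps}

Call a non-constant $\beta\in\overline\Q(X)$ a \emph{Belyi map} if its critical values and $\beta(0),\beta(1),\beta(\infty)$ all lie in $\{0,1,\infty\}$. Belyi maps are stable under composition. For $N\geq1$ we have the examples
\[
g_N(X)=\frac{X(1-X)^N}{c_N},\qquad h_N(X)=\frac1{g_N(1/X)}=\frac{c_NX}{(1-1/X)^N},\qquad\text{where } c_N=\frac{N^N}{(N+1)^{N+1}}.
\]
If a Belyi map has a simple pole at infinity, $\beta(X)=\gamma X+O(1)$, we call $\gamma$ its \emph{multiplier}.

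\begin{lem}\label{mult}
The multipliers of Belyi maps are dense in $C^\times$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the closure in $C^\times$ of the set of multipliers. It is a monoid, by composition. For each integer $m\geq1$, the Belyi map $1/(1-(1-1/X)^m)$ has multiplier $1/m$. The map $h_p$ has multiplier $c_p\in p\Z_p$. Hence $\Q_p^\times\subset\Gamma$. If $L/\Q_p$ is finite, then $(\Gamma\cap L^\times)/\Q_p^\times$ is a closed submonoid of a compact group, hence a subgroup. So $\Gamma$ contains the group generated by the multipliers.

Let $\lambda\in\overline\Q\setminus\{0,1\}$. By Belyi's theorem \cite{Bel}, there is a Belyi map $\beta_1$ with $\beta_1(\lambda)\in\{0,1,\infty\}$. The Belyi map $\beta_2=1/(1-\beta_1^2)$ has a simple pole at each point of $\beta_1^{-1}(-1)$. Choose a new coordinate on the source in which one of these poles is at infinity, so that $\beta_2(X)=\kappa X+O(1)$. The points $0,1,\infty,\lambda$ become finite points $x_1,\dots,x_4$. For $i\neq j$, the map $\beta_2(x_i+(x_j-x_i)X)$ is a Belyi map with multiplier $\kappa(x_j-x_i)$. Therefore $\Gamma$ contains the cross-ratios of $x_1,\dots,x_4$, one of which is $\lambda$. Thus $\overline\Q^\times\subset\Gamma$.
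\end{proof}

\subsection{Adding a constant point}\label{secconst}

We first add points that are far from the non-constant part of the configuration.

\begin{lem}\label{far}
Let $P\supset\{0,1,\infty\}$ be approximable and let $\gamma\in C^\times$. Suppose that each $a\in P\setminus\{\infty\}$ either satisfies $\|a\|<|\gamma|$, or is a constant with $|a-\gamma|=|\gamma|$. Then $P\cup\{\gamma\}$ is approximable.
\end{lem}

\begin{proof}
The hypothesis is open in $\gamma$ and implies that $P\cup\{\gamma\}$ is a configuration. By Lemma \ref{mult} we may assume that $\gamma$ is the multiplier of a Belyi map $\beta$. Let $N$ run through the factorials, so that $c_N\to0$, and put
\[
\Phi_N(X)=h_N\bigl(\beta\bigl(g_N(X/\gamma)\bigr)\bigr).
\]
The critical values of $\Phi_N$, and its values at $0,\gamma,\infty$, lie in $\{0,1,\infty\}$.

We claim that $\Phi_N$ tends to the identity near each $a\in P\setminus\{0,\infty\}$. For small $r$, the element $X=a+T$ is invertible in $A\langle T/r\rangle$, and $1-X/\gamma=\zeta(1+v)$ with $\zeta$ a root of unity and $\|v\|<1$. Hence $(1-X/\gamma)^N\to1$. It follows that $g_N(X/\gamma)=Xu_N/(\gamma c_N)$ with $u_N\to1$. The inverse of this element tends to zero, so the expansion of $\beta$ at infinity gives $\beta(g_N(X/\gamma))=Xu'_N/c_N$ with $u'_N\to1$. Finally, $\|(1-y)^{-N}-1\|\leq\|y\|$ whenever $\|y\|<1$. So $\Phi_N(X)\to X$, as claimed.

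Choose $a_N$ as in \eqref{lift} for each such $a$. For large $N$, the points $0,\gamma,\infty$ and the $a_N$ form a configuration. It is approximable by Lemma \ref{pull}, and it tends to $P\cup\{\gamma\}$.
\end{proof}

A deformation of Abhyankar's map $X+X^{-p^j}$ now lets us add a point anywhere, because its critical values are far away.

\begin{prop}\label{const}
Let $P$ be approximable and let $x\in\PP^1(A)$ be disjoint from $P$. If the cross-ratio of $x$ with some three points of $P$ belongs to $C$, then $P\cup\{x\}$ is approximable.
\end{prop}

\begin{proof}
After an automorphism of $\PP^1_A$, the three points are $0,1,\infty$ and $x=\lambda\in C$. Choose $\eta\in C^\times$ such that $\|\eta/(a-\lambda)\|<1$ for all $a\in P\setminus\{\infty\}$. For $N=p^j$ put
\[
\Phi_N(X)=X+\frac\eta N\Bigl(\frac{\eta}{X-\lambda}\Bigr)^N.
\]
The power decreases geometrically in $N$, while $|1/N|=N$. So $\Phi_N$ tends to the identity near each $a\in P\setminus\{\infty\}$. Apart from the pole $\lambda$, the critical points of $\Phi_N$ are $\lambda+\zeta\eta$ with $\zeta^{N+1}=1$. Their images are
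\[
\gamma_\zeta=\lambda+\zeta\eta\,(1+1/N).
\]
Since $N+1$ is prime to $p$, for large $N$ we have $|\gamma_\zeta|=|\gamma_\zeta-\gamma_{\zeta'}|=N|\eta|$ whenever $\zeta\ne\zeta'$. This number exceeds $\|a\|$ for all $a\in P\setminus\{\infty\}$. By Lemma \ref{far} we can add the $\gamma_\zeta$ to $P$ one at a time. Lemma \ref{pull} then shows that $\lambda$, $\infty$ and the points $a_N$ of \eqref{lift} form an approximable configuration. It tends to $P\cup\{\lambda\}$.
\end{proof}

\subsection{Proof of Proposition \ref{runge}}

Let $E$ be the set of $f\in A$ with the following property: for every approximable $P\supset P_0$ and every $\lambda\in C$ such that $\lambda+f$ is disjoint from $P$, the configuration $P\cup\{\lambda+f\}$ is approximable. The set $E$ is closed, since disjointness is an open condition. It contains $C$ by Proposition \ref{const}. We show that $E=A$. Below, $P$ denotes an approximable configuration containing $P_0$. Note that the cross-ratio of $ta+(1-t)b$ with $a,b,\infty$ is constant when $t\in C\setminus\{0,1\}$.

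\smallskip
\emph{The set $E$ is a vector subspace.} Let $f,g\in E$ and $t\in C\setminus\{0,1\}$, and suppose that $x=\lambda+tf+(1-t)g$ is disjoint from $P$. For a large constant $\rho$, we can add to $P$ first $a=\lambda+(1-t)\rho+f$ and then $b=\lambda-t\rho+g$. As $x=ta+(1-t)b$, Proposition \ref{const} lets us add $x$. So $E$ is an affine subspace, and it contains $0$.

\smallskip
\emph{A criterion.} Suppose that for every $P$ there are arbitrarily large constants $\mu$ such that $P\cup\{\mu+2f\}$ is approximable. Then $f\in E$. Indeed, we can add the constant $2\lambda-\mu$, and then the midpoint $\lambda+f$ of the two new points.

\smallskip
\emph{The coordinates lie in $E$.} For large $\mu$, add the constant $-\mu$ and then the affine combination $2z_i-(-\mu)$. The criterion applies.

\smallskip
\emph{If $f\in E\cap A^\times$, then $1/f\in E$.} Choose $c\in C^\times$ with $\|c/f\|<1$. The four sections $c,-c,f,c^2/f$ are pairwise disjoint and have cross-ratio $-1$. For large $\mu$ we can add $\mu+c$, $\mu-c$ and $\mu+f$ to $P$, and then $\mu+c^2/f$. The criterion gives $c^2/(2f)\in E$.

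\smallskip
For $f\in E$ we now have
\[
f^2=\lim_{t\to0}t^{-2}\bigl((1-tf)^{-1}-1-tf\bigr)\in E.
\]
So $E$ is a closed subalgebra of $A$. It contains every quotient of polynomials in the $z_i$ whose denominator is invertible on $U$. Such quotients are dense because $U$ is rational, and hence $E=A$.

Finally let $Q$ be any configuration. We may assume $\infty\in Q$. After a translation by a large constant, the other points of $Q$ are disjoint from $P_0$. We add them to $P_0$ one at a time and pass to the subconfiguration $Q$. \qed

\section{Lang coverings and end of the proof}

\subsection{Lang coverings}

Let $R$ be an $\F_p$-algebra. For a vector or matrix $x$, we write $x^{(p)}$ for the result of raising its entries to the $p$-th power. For $g\in\GL_r(R)$ put
\[
L_g=\{x\in\A^r_R: x^{(p)}=gx\}.
\]
This is a finite \'etale scheme in $\F_p$-vector spaces of dimension $r$. By Lang's theorem, each geometric fibre of $L_g$ spans the ambient vector space. The map $x\mapsto x^{(p)}$ is an isomorphism
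\begin{equation}\label{frob}
L_g\simeq L_{g^{(p)}}.
\end{equation}
An \emph{elementary matrix} is a matrix $1+tE_{ij}$ with $i\ne j$.

\begin{lem}\label{lang}
Every covering $V\to\Spec R$ is an open and closed subscheme of some $L_g$, where $g$ is a product of elementary matrices.
\end{lem}

\begin{proof}
Let $\varphi$ denote Frobenius. The finite projective module $N=\Of(V)$ has a Frobenius isomorphism $\varphi^*N\simeq N$. Sending a section of $V$ to its characteristic function embeds $V$ in the scheme of Frobenius-fixed vectors of $N$. Choose $N'$ with $N\oplus N'\simeq R^n$ and put $N''=N'\oplus R^n$. Then
\[
\varphi^*N''\simeq\varphi^*N'\oplus N\oplus N'\simeq\varphi^*(N'\oplus N)\oplus N'\simeq N''.
\]
So $N$, with its Frobenius, is a direct summand of a free module with a Frobenius isomorphism. Thus $V$ embeds in $L_h$ for some $h\in\GL_{2n}(R)$, and hence in $L_g$ for $g=\mathrm{diag}(h,h^{-1})$. This matrix is a product of elementary matrices by Whitehead's lemma. An embedding of coverings is open and closed.
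\end{proof}

\subsection{A family of curves over a Lang covering}

From now on $R=k[t_1,\dots,t_N]$. A \emph{framed curve} is a quadruple $(Z,D,o,s)$ consisting of
\begin{itemize}
\item a smooth projective curve $Z$ over $R$ with geometrically connected fibres;
\item a non-empty closed subscheme $D\subset Z$, finite \'etale over $R$, and a section $o$ of $Z\setminus D$;
\item an \'etale $R$-morphism $s:Z\setminus D\to\A^1_R$ with $s(o)=0$.
\end{itemize}
Let $D_i$ be the connected components of $D$. As $Z$ is regular, the rational section $ds$ of $\Omega^1_{Z/R}$ has a divisor of the form
\begin{equation}\label{div}
\operatorname{div}(ds)=\sum_i(m_i-1)D_i,\qquad m_i\in\Z.
\end{equation}
An exact differential cannot have order congruent to $-1$ modulo $p$, so $p\nmid m_i$. Since $\Omega^1_{Z/R}|_{D_i}\simeq\Of(-D_i)|_{D_i}$, equation \eqref{div} shows that $\Of(m_iD_i)|_{D_i}$ is trivial. Hence
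\begin{equation}\label{tors}
\Of(mD)|_D\text{ is trivial, where } m=\textstyle\prod_i|m_i| \text{ is prime to } p.
\end{equation}

We can always arrange that $s$ is \emph{finite} \'etale. Indeed, for a large multiple $l$ of $m$ we have ${\rm H}^1(Z,\Of((l-1)D))=0$. By \eqref{tors} there is then a section $h$ of $\Of(lD)$ which generates it along $D$. We replace $s$ by $s+(h-h(o))^{p^j}$ for large $j$.

\begin{prop}\label{curve}
Let $g\in\GL_r(R)$ be a product of elementary matrices. There are a framed curve $(Z,D,o,s)$, an open and closed subscheme $W\subset D$ and a surjective $R$-morphism $\xi:W\to L_g\setminus\{0\}$.
\end{prop}

\begin{proof}
We use induction on the number of factors. For $g=1$, take $Z=\PP^1_R$ with its coordinate $s$, and $o=0$. Take for $W$ a set of $p^r-1$ elements of $k^\times$, and put $D=W\cup\{\infty\}$.

Suppose the data are given for $g$, with $s$ finite \'etale, and let $g'=g(1+tE_{ij})$. If $v\in R^r$ is $t$ times the $i$-th column of $g$, then
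\[
L_{g'}=\{x: x^{(p)}-gx=x_jv\}.
\]
Put
\[
F=\{(z,x)\in(Z\setminus D)\times_RL_{g'}: s(z)=x_j\}.
\]
This is a surjective covering of $L_{g'}$, and it contains the section $(o,0)$. Let $\chi$ be the characteristic polynomial of $x_j$ acting on $\Of(L_{g'})$. The equation $\chi(s)=0$ defines a divisor $T\subset Z\setminus D$ which is finite and flat over $R$. The projection $F\to Z$ factors through $T$. We will embed $F$ in an $L_g$-torsor over $Z\setminus W$ whose ramification along $W$ is constant.

\smallskip
\emph{Construction of the torsor.} View $\xi$ as a vector in $\Of(W)^r$. The linear map
\[
\Of(W)\to R^r,\qquad\nu\mapsto\tr_{W/R}(\nu\,\xi^{(p)})
\]
is surjective, because the values of $\xi^{(p)}=g\xi$ span each geometric fibre. Choose $\nu$ mapping to $v$. Let $\Delta\subset Z_W=Z\times_RW$ be the diagonal section. Let $l$ be a large multiple of $m$ which is prime to $p$. Then $\Of(l\Delta)|_\Delta$ is trivial by \eqref{tors}, and ${\rm H}^1(Z_W,\Of((l-1)\Delta-T_W))=0$. So there is a section $h$ of $\Of(l\Delta)$ which generates it along $\Delta$ and restricts to $s\otimes\nu$ on $T_W$. Put
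\[
w=\tr_{W/R}(h\,\xi^{(p)})\in\Of(Z\setminus W)^r.
\]
Then $w=sv$ on $T$. The equation $x^{(p)}-gx=w$ defines an $L_g$-torsor over $Z\setminus W$, which contains $F$ as a closed subscheme. Let $Z'$ be the normalization of $Z$ in this torsor.

\smallskip
\emph{Local structure along $W$.} Normalization commutes with \'etale localization. We may therefore assume that $W$ and $L_g$ are split, so that $w=\sum_{y\in W}h_y\xi_y^{(p)}$. Here $h_y$ has a pole of exact order $l$ along the section $y$, and no other pole. On an \'etale neighbourhood of a point of $y$, we can solve
\[
x_0^{(p)}-gx_0=w-h_y\xi_y^{(p)}.
\]
Since $p\nmid l$, we can also write $h_y=\tau^{-l}$, where $\tau$ is an \'etale map to $\A^1_R$ vanishing along $y$. The vector $x=x_0+u\xi_y$ lies on the torsor exactly when
\[
u^p-u=\tau^{-l}.
\]
So $Z'$ is locally a disjoint union of copies of the pull-back by $\tau$ of a smooth Artin--Schreier curve defined over $k$. It follows that $Z'$ is smooth over $R$, and that the reduced preimage of $D$ is \'etale over $R$. It also follows that in every geometric fibre the inertia group at $y$ is $\F_p\xi_y$. These groups generate the fibre of $L_g$, so the geometric fibres of $Z'$ are connected.

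\smallskip
\emph{The new data.} Let $W'\subset F$ be the part where $x\neq0$, with its projection $\xi'$ to $L_{g'}\setminus\{0\}$. Let $D'$ be the disjoint union of $W'$ and the reduced preimage of $D$, and put $o'=(o,0)$. The pull-back of $s$ is \'etale on $Z'\setminus D'$ and vanishes at $o'$. This completes the induction.
\end{proof}

\subsection{Lifting to a Hurwitz family}

Consider a product of elementary matrices with independent entries,
\begin{equation}\label{univ}
g=\prod_{\nu=1}^N(1+t_\nu E_{i_\nu j_\nu})\in\GL_r(R).
\end{equation}
Let $\breve\Z_p\subset C$ be the ring of Witt vectors of $k$, and put $\Lambda=\breve\Z_p\langle t_1,\dots,t_N\rangle$. The covering $L_g$ lifts uniquely to a covering $\mathcal L$ of $\Spec\Lambda$. Let $\mathcal L_C$ be its base change to $C\langle t\rangle=C\langle t_1,\dots,t_N\rangle$.

\begin{prop}\label{hur}
There are an integer $n$, a point $c\in M_{0,n}(C\langle t\rangle)$ and a surjective covering $H\to M_{0,n}$ such that $c^*H$ splits $\mathcal L_C$.
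\end{prop}

\begin{proof}
Take $(Z,D,o,s)$ and $W$ as in Proposition \ref{curve}.

\smallskip
\emph{Step 1: a function that is tame along $D$.} Pull the data back along $t_\nu\mapsto t_\nu^p$. By \eqref{frob} they still satisfy the conclusion of Proposition \ref{curve} for $g$. Since $D$ is \'etale over $R$, every function on the old $D$ becomes a $p$-th power on the new one.

Locally on $D_i$, expand $s=\sum b_j\tau^j$ in a parameter $\tau$ along $D_i$ pulled back from the old curve. By \eqref{div}, $b_j=0$ if $j<m_i$ and $p\nmid j$, and $b_{m_i}$ is invertible. So $\sum_{j<m_i}b_j\tau^j=-h_i^p$ for a Laurent polynomial $h_i$. The condition that $s+h_i^p$ has order at least $m_i$ determines $h_i$ modulo terms of order at least $\lceil m_i/p\rceil$. These truncated expansions therefore glue along $D_i$.

Let $l$ be a large integer prime to $p$. By the vanishing of ${\rm H}^1$ for line bundles of large degree, there is a function $h$ on $Z\setminus(D\cup o)$ with these truncated expansions along $D$ and with leading term $s^{-l}$ along $o$. Then $f=s+h^p$ is a section of
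\[
\Of\Bigl(pl\cdot o-\sum_im_iD_i\Bigr)
\]
which generates this line bundle along $D\cup o$, and $df=ds$. Put $e=pl+1$. We take $l$ so large that ${\rm H}^1$ of this line bundle vanishes and that $e>2\,\mathrm{genus}(Z)+2$.

\smallskip
\emph{Step 2: lifting.} The obstructions to lifting $(Z,D,o)$ lie in ${\rm H}^2(Z,T_{Z/R}(-D-o))=0$. By Grothendieck's existence theorem we get a lift $(\mathcal Z,\mathcal D,o)$, projective over $\Lambda$. By the choice of $l$, the function $f$ lifts to a section $\tilde f$ of $\Of(pl\cdot o-\sum m_i\mathcal D_i)$. This section is a generator along $\mathcal D\cup o$, and it defines a finite morphism $\mathcal Z\to\PP^1_\Lambda$. Its differential is a section of
\begin{equation}\label{bundle}
\Omega^1_{\mathcal Z/\Lambda}\Bigl(e\cdot o-\sum_i(m_i-1)\mathcal D_i\Bigr).
\end{equation}
By \eqref{div}, this line bundle has degree $e$ on the fibres.

\smallskip
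\emph{Step 3: the critical values.} Choose a formal parameter $\tau$ along $o$ lifting $s$, and write $\tilde f=\sum_{j\geq-pl}a_j\tau^j$ with $a_j\in\Lambda$. Modulo $p$ we have $a_{-pl}\equiv1$, $a_1\equiv1$, and $ja_j\equiv0$ for $j\neq1$. Hence
\[
\tau^e\,\frac{d\tilde f}{d\tau}\equiv\tau^e-pl\pmod{(p^2,p\tau)}.
\]
Choose $\pi\in C$ with $\pi^e=pl$. Substitute $\tau=\pi u$ and divide by $pl$. The result is an element of $\Lambda[\pi]\langle u\rangle$ congruent to $u^e-1$ modulo $\pi$. Since $p\nmid e$, Hensel's lemma gives for each $\zeta\in\mu_e$ a zero $\tau_\zeta\in\pi\zeta(1+\pi\Lambda[\pi])$ of $d\tilde f$. It defines a section of $\mathcal Z$ over $\Lambda[\pi]$. As $\zeta^{-pl}=\zeta$, the corresponding critical value satisfies
\[
\tilde f(\tau_\zeta)\in\pi^{-pl}\,\zeta\,(1+\pi\Lambda[\pi]).
\]
These $e$ values, together with $0$ and $\infty$, form a configuration $P$ over $C\langle t\rangle$. In particular the $\tau_\zeta$ are distinct in each geometric fibre over $C\langle t\rangle$. As \eqref{bundle} has degree $e$, they are simple zeros of $d\tilde f$, and there are no other zeros outside $\mathcal D\cup o$.

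\smallskip
\emph{Step 4: conclusion.} Over $C\langle t\rangle$, the morphism $\tilde f$ is thus a branched cover of $(\PP^1,P)$, and $\mathcal D$ is open and closed in its scheme of cusps. In a geometric fibre, $\tau_\zeta$ is the only ramified point above its image. So an automorphism of the cover fixes the $e$ points $\tau_\zeta$. A non-trivial automorphism of a curve of genus $\gamma$ has at most $2\gamma+2$ fixed points, so the cover has none.

By (H1), our family is pulled back from the universal family over a covering of $M_{0,P}$. The universal scheme of cusps $\mathcal E$ is a covering of $M_{0,P}$ as well. With $c=[P]$, the covering $\mathcal D_C$ is open and closed in $c^*\mathcal E$. Choose a surjective covering $H\to M_{0,P}$ that splits $\mathcal E$. Then $c^*H$ splits $\mathcal D_C$. The surjection $W\to L_g\setminus\{0\}$ lifts to $\Lambda$, so $c^*H$ splits $\mathcal L_C$.
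\end{proof}

\begin{prop}\label{perf}
Let $B$ be a perfectoid $C$-algebra and let $V$ be a covering of $\Spec B$. There are an integer $n$, a point $c\in M_{0,n}(B)$ and a surjective covering $H\to M_{0,n}$ such that $c^*H$ splits $V$.
\end{prop}

\begin{proof}
By Lemma \ref{lang}, the tilt $V^\flat$ is open and closed in $L_{g(b)}$, for some $g$ as in \eqref{univ} and some $b=(b_1,\dots,b_N)\in(B^\flat)^N$.

For $\rho\in p^\Q$ with $\rho\geq1$, let $B_\rho$ be the completion of $C[t_1^{1/p^\infty},\dots,t_N^{1/p^\infty}]$ for the Gauss norm of radius $\rho$. It is perfectoid, and its tilt is the analogous algebra over $C^\flat$. Let $\mathcal L_\rho$ be the covering of $\Spec B_\rho$ whose tilt is $L_g$. By (T), these coverings are compatible as $\rho$ varies, and $\mathcal L_1$ is the base change of $\mathcal L_C$.

Take $c$ and $H$ from Proposition \ref{hur}. By Lemma \ref{newton} we may assume that the coordinates of $c$ are polynomials in the $t_\nu$. A polynomial that is invertible on the unit polydisc is invertible on a slightly larger one. So $c$ is defined over $B_\rho$ for $\rho$ close to $1$. Now $B_1$ is the completed direct limit of the $B_\rho$ for $\rho>1$. By (L), there is $\rho>1$ such that $c^*H$ splits $\mathcal L_\rho$.

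By \eqref{frob}, replacing $b$ by $b^{1/p^j}$ does not change $L_{g(b)}$. For large $j$ we have $\|b_\nu^{1/p^j}\|\leq\rho$ for all $\nu$. These elements define a morphism $B_\rho^\flat\to B^\flat$, and hence a morphism $B_\rho\to B$. By (T), $V$ is open and closed in the base change of $\mathcal L_\rho$. The image of $c$ in $M_{0,n}(B)$ has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{secend}

Suppose first that $U=\Sp A$ is a rational domain in $M_d^{\rm an}$, and let $V\to U$ be a covering. Let $\phi_j:\A^d\to\A^d$ raise each coordinate to the power $p^j$. The variety $\phi_j^{-1}(M_d)$ is open in $M_d$, and $\phi_j$ makes it a surjective covering of $M_d$. Thus $U_j=\phi_j^{-1}(U)=\Sp A_j$ is again a rational domain in $M_d^{\rm an}$. The completion $B$ of $\bigcup_jA_j$ is the algebra of a rational subset of a perfectoid polydisc. It is therefore perfectoid \cite[Theorem 6.3]{Sch}.

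Proposition \ref{perf} gives $c\in M_{0,n}(B)$ and $H$ such that $c^*H$ splits $V$ over $B$. By Lemma \ref{newton} we may assume that $c\in M_{0,n}(A_j)$ for some $j$. By (L), after increasing $j$, the covering $c^*H$ splits $V$ over $U_j$.

Apply Proposition \ref{runge} to $U_j$. Using Lemma \ref{newton} again, we may assume that $c$ is algebraic, so that it factors through a covering $Y$ of $M_d$. Then $c^*H$ is open and closed in $(Y\times_{M_{0,n}}H)_{U_j}$. By Lemma \ref{galois}, it is split by $Y'_{U_j}$ for some surjective covering $Y'\to M_d$. Since $c^*H\to U_j$ is surjective, $Y'_{U_j}$ splits $V$ too.

Restrict $Y'$ to $\phi_j^{-1}(M_d)$ and compose with $\phi_j$. This gives a surjective covering $Y''\to M_d$ with $Y''_U=Y'_{U_j}$. So $V$ is algebraic by Lemma \ref{galois}.

In general, $U$ is defined by equations $f_1=\dots=f_r=0$ in a rational domain $U'\subset M_d^{\rm an}$. We may assume that $U$ is reduced. Its algebra is then the completed direct limit of the algebras of the rational domains $\{|f_i|\leq\varepsilon\}\subset U'$. By (L), every covering of $U$ extends to one of these domains, where it is algebraic by the first case. \qed

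\subsection{Proof of Corollary \ref{cor}}

Every rational domain in $\A^{d,\rm an}_C$ can be moved into $M_d^{\rm an}$. It suffices to translate by a vector $(\mu_i)$ such that all $|\mu_i|$ and all $|\mu_i-\mu_j|$, $i\neq j$, are large.

(1) A smooth rigid space is locally \'etale over a polydisc. An \'etale morphism is locally an open immersion followed by a covering of a rational subdomain \cite[Lemma 2.2.8]{Hub}. Translate this subdomain into $M_d^{\rm an}$ and apply Theorem \ref{main}.

(2) Embed $V$ as a Zariski closed subspace of a polydisc, and translate the polydisc into some $M_d^{\rm an}$. Both $V$ and $V'$ are Zariski closed in rational domains. By Theorem \ref{main}, both $\pi_1(V)\to\pi_1(M_d)$ and the composite $\pi_1(V')\to\pi_1(V)\to\pi_1(M_d)$ are injective.

(3) By Theorem \ref{main}, $\pi_1(V)$ is a closed subgroup of $\pi_1(M_d)$. It is thus the intersection of the open subgroups that contain it, which are the groups $\pi_1(Y)$ of the statement. So its cohomology with coefficients in $\Z/m$ is the direct limit of theirs. Achinger \cite{Ach} proved that every connected noetherian affinoid adic space over $\Q_p$ is a $K(\pi,1)$, so the cohomology of $\pi_1(V)$ is that of $V$. The variety $M_d$ is an iterated elementary fibration in characteristic zero, so each $Y$ is a $K(\pi,1)$. By Artin's comparison theorem, the cohomology of $\pi_1(Y)$ is the singular cohomology of $Y(\mathbb C)$ \cite[Exp.~XI]{SGA}. \qed

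\end{document}
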